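\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\p}[1]{\mathbb P\left(#1\right)}
\newcommand{\optA}{\textsc{opt}_A}
\newcommand{\optN}{\textsc{opt}_N}

\title{Adaptive Influence Maximization with Myopic Feedback:\\ A Constant Gap in Every Submodular Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Influence maximization asks for a few seeds that start a large cascade in a network. When the seeds are chosen one at a time, the feedback available is often \emph{myopic}: only the nodes that the seeds activate directly are observed. The adaptivity gap measures how much a policy with this feedback can gain over the best fixed seed set. On general networks it was known to be bounded only for the independent cascade model. We prove that it is at most $4$ in every submodular threshold model, under any constraint on the seeds. For independent cascades we lower the best known bound from $3.16$ to $2$, under any matroid constraint. We also give a non-adaptive polynomial-time algorithm that is a $(2+\varepsilon)$-approximation to the best adaptive policy, whereas the best previous factor was $2.54$ and required adaptivity. Finally, we show that the gap exceeds $2$ in general, and that it exceeds $\frac{e}{e-1}$ for independent cascades under a matroid constraint.
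\end{abstract}

\section{Introduction}

Influence maximization is among the best known applications of submodular optimization. A few nodes of a network are seeded, activity spreads from them at random, and the goal is to maximize the expected number of active nodes \citep{KKT}. The theory is very robust to the way activity spreads. \citet{MR} proved that the objective is submodular whenever each node responds submodularly to its neighbors. Their \emph{submodular threshold model} includes the independent cascade, linear threshold and triggering models.

In practice seeds are often chosen in sequence, and later choices can react to earlier outcomes. \citet{GK} introduced two kinds of feedback for this setting. Under \emph{full-adoption} feedback the entire cascade of a seed is observed before the next seed is chosen. Under \emph{myopic} feedback only its first step is observed, which is the relevant model when there is no time to wait for a cascade to end. Adaptive policies are harder to compute and to run than fixed seed sets. It is therefore important to know the \emph{adaptivity gap}, the largest possible ratio between the optimal values of the two.

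For independent cascades with myopic feedback, \citet{PC} placed the gap between $\frac{e}{e-1}$ and $4$, thereby proving a conjecture of Golovin and Krause. \citet{DPVmyopic} lowered the upper bound to $\frac{2e}{e-1}\approx 3.16$ and showed that the adaptive greedy algorithm is a $2.54$-approximation. Peng and Chen ended their paper by asking for tighter bounds, for better algorithms, and for results on other models, in particular the general threshold model. The last question has no obvious answer: with full-adoption feedback the gap in that model is unbounded \citep{CPST}.

Two features separate the problem from stochastic optimization with independent items. First, a seed whose attempts are seen to fail also stops relaying the cascades of other seeds, so an observation can \emph{increase} marginal values. Second, in a threshold model the outcomes of different seeds are correlated through their common neighbors, and in general there is no random graph whose edges could be duplicated in the analysis.

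We address all three questions. Our charging arguments resemble one used by \citet{AFLLR} for submodular maximization under a knapsack constraint. Their algorithm samples items at random, but their analysis tosses the coin of an item only when the item comes up in a suitable order. Given the history up to that moment, whatever the benchmark can gain from the item is charged to the expected gain of the sample on the same item. For them the order is the greedy one. For us it is the order of distance to a target node, or the order in which the adaptive policy acts.

\subsection{Contribution and Outline}

In Section~\ref{sec:ic} we study independent cascades. We present \textsc{SampleAscent}, a non-adaptive polynomial-time algorithm that is a $(2+\varepsilon)$-approximation to the best adaptive policy under any matroid constraint. Its analysis shows that the adaptivity gap is at most $2$. Both results improve on the best known ones already for a cardinality constraint. The main new ingredient is a score that replaces the marginal gain of a node. It gives a node credit even when other seeds would activate it, and yet the scores of a seed set add up to at most its spread.

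In Section~\ref{sec:general} we settle the question for general models. The adaptivity gap is at most $4$ in every submodular threshold model and for every family of feasible seed sets. This yields the first constant-factor approximation to the adaptive optimum at this level of generality. The proof follows the plan of \citet{PC}, with their copies of the network replaced by a threshold model derived from the seed set.

In Section~\ref{sec:lower} we prove two lower bounds. The gap of submodular threshold models is at least $45/22>2$ under a cardinality constraint, so it is strictly larger than that of independent cascades. For independent cascades under a partition matroid the gap is at least $1.587$. Hence the bound $\frac{e}{e-1}\approx1.582$, which is tight for independent items under any matroid \citep{AN}, does not extend to myopic feedback.

We do not determine any of these gaps exactly. The resulting ranges are as follows.
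\begin{center}
\begin{tabular}{lll}
\hline
Model and constraint & Previously & Now\\
\hline
Submodular thresholds, cardinality & no constant upper bound & $[\,45/22,\ 4\,]$\\
Independent cascades, cardinality & $[\,\frac{e}{e-1},\ \frac{2e}{e-1}\,]$ & $[\,\frac{e}{e-1},\ 2\,]$\\
Independent cascades, matroid & at least $\frac{e}{e-1}$ & $[\,1.587,\ 2\,]$\\
\hline
\end{tabular}
\end{center}

\subsection{Related Work}

The works closest to ours are \citep{PC} and \citep{DPVmyopic}. Both analyze an artificial process in which seeds get extra chances to activate their neighbors, and we use this device too. \citet{CPST} compared the adaptive and non-adaptive greedy algorithms in general submodular models, and \citet{FS} bounded the gap on bipartite networks. For independent cascades with full-adoption feedback, which we do not consider, see \citep{CP,DPVfull} and the recent work of \citet{AH}.

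There are two standard ways to turn a policy into a fixed set. \citet{AN} select every item independently with the probability that the policy selects it, which is what we do in Section~\ref{sec:ic}. \citet{GNS} and \citet{BSZ} follow the policy on simulated feedback. We do this in Section~\ref{sec:general}, where Lemma~\ref{lem:decouple} is an adaptation of the decoupling argument of \citep{BSZ}.

The deferred coin tosses of \citet{AFLLR} build on the analysis of sampled greedy by \citet{FHK}. Viewing a cascade backwards from its target is due to \citet{BBCL}. The update rule of our algorithm is the online gradient method of \citet{Zinkevich}, applied to a vector field that need not be a gradient.

\section{Preliminaries}

Let $V$ be a set of $n$ nodes. For a set function $\sigma$ we write $\sigma(A\,|\,B)=\sigma(A\cup B)-\sigma(B)$. The function is \emph{submodular} if $\sigma(\{v\}\,|\,B)$ is non-increasing in $B\not\ni v$, and \emph{monotone} if these marginals are non-negative.

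\begin{definition}[Submodular threshold model]
Every node $z$ has a monotone submodular function $f_z:2^V\to[0,1]$ with $f_z(\emptyset)=0$, and a threshold $\theta_z$ drawn independently and uniformly from $(0,1]$. For a seed set $S$, let $\Gamma_\theta(S)$ be the smallest set $A\supseteq S$ that contains every $z$ with $\theta_z\le f_z(A)$. The \emph{spread} of $S$ is $\sigma(S)=\E{|\Gamma_\theta(S)|}$.
\end{definition}

\begin{theorem}[\citet{MR}]\label{thm:MR}
In every submodular threshold model, $\sigma$ is monotone and submodular.
\end{theorem}

A node $z$ is \emph{covered} by $S$ if $\theta_z\le f_z(S)$, that is, if the seeds activate it directly. A \emph{policy} $\pi$ selects distinct seeds one at a time, possibly using private coins, until it decides to stop. After each selection it learns which nodes are covered by the seeds chosen so far. Its value $\sigma(\pi)$ is the expectation of $|\Gamma_\theta(S)|$, where $S$ is its final seed set.

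Given a family $\mathcal I$ of feasible sets, $\optN$ is the largest spread of a set in $\mathcal I$, and $\optA$ is the largest value of a policy whose final set always lies in $\mathcal I$. The \emph{adaptivity gap} of a class of instances is the supremum of $\optA/\optN$. An algorithm is an \emph{$\alpha$-approximation} if the expected spread of its output is at least $\optA/\alpha$.

The \emph{independent cascade model} is the case $f_z(A)=1-\prod_{v\in A}(1-p_{vz})$. As is customary, we treat it in its equivalent live-edge form \citep{KKT}. Each edge $(v,z)$ is live independently with probability $p_{vz}$, and the active nodes are those reachable from a seed along live edges. We write $L(v)$ for the set of heads of the live edges leaving $v$, and $L=(L(v))_{v\in V}$ for the live-edge graph. A policy that seeds $v$ observes $L(v)$. Beyond the set of covered nodes, this only reveals edges into nodes that are already covered, and those do not affect the outcome.

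For $y\in[0,1]^V$, let $Q_y$ contain each node $v$ independently with probability $y_v$, and let $F(y)=\E{\sigma(Q_y)}$. When $\mathcal I$ is a matroid, $P$ denotes the convex hull of the indicator vectors of its independent sets.

\begin{lemma}[\citet{CCPV}, \citet{CVZ}]\label{lem:round}
There is a randomized polynomial-time procedure that, given $y\in P$, returns a set $S\in\mathcal I$ with $\E{\sigma(S)}\ge F(y)$ for every monotone submodular $\sigma$.
\end{lemma}

\section{The Algorithmic Idea}\label{sec:ic}

Throughout this section the model is the independent cascade model and $\mathcal I$ is a matroid of positive rank. In particular, $\optA\ge1$.

Marginal gains underestimate what a node is worth to an adaptive policy. If our seeds surely activate $v$, then the marginal gain of $v$ is zero. A policy can still profit from seeding $v$, because it sees which edges of $v$ fail and can make up for them. We therefore score $v$ as if the other seeds could not pass through it.

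Fix a live-edge graph and a node $u$. Let $R(u)$ be the set of nodes that can reach $u$, including $u$ itself. Let $R_{-v}(u)$ be the set of nodes that can reach $u$ along a path avoiding $v$, so that $R_{-u}(u)=\emptyset$. Note that $R_{-v}(u)$ does not depend on $L(v)$, and that
\begin{equation}\label{eq:reach}
v\in R(u)\quad\Longleftrightarrow\quad v=u\ \text{ or }\ L(v)\cap R_{-v}(u)\neq\emptyset .
\end{equation}
The \emph{score} of $v$ at a point $y\in[0,1]^V$ is
\[
W_v(y)=\sum_{u\in V}\p{v\in R(u)\ \text{ and }\ Q_y\cap R_{-v}(u)=\emptyset},
\]
where $Q_y$ is independent of the live-edge graph. \textsc{SampleAscent} maintains sampling probabilities $y\in P$ and repeatedly moves them toward nodes of high score. All cascades in it are simulated, so it uses no feedback.

\begin{algorithm}[ht!]
\DontPrintSemicolon
\NoCaptionOfAlgo
$T=\lceil 4n^2/\varepsilon\rceil^2$, \ $\eta=1/(n\sqrt T)$, \ $y^1=0$\;
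\For{$t=1,\dots,T$}{
 Draw $Q\sim Q_{y^t}$ and an independent live-edge graph\;
 For each $v$, let $g^t_v=\left|\{u: v\in R(u),\ Q\cap R_{-v}(u)=\emptyset\}\right|$ \tcc*{{\scriptsize estimate of $W_v(y^t)$}}
 Let $y^{t+1}$ be the Euclidean projection of $y^t+\eta g^t$ onto $P$\;
}
Draw $\tau$ uniformly from $\{1,\dots,T\}$\;
\Return the set obtained by applying Lemma~\ref{lem:round} to $y^\tau$
\caption{\textsc{SampleAscent}$(V,p,\mathcal I,\varepsilon)$}
\end{algorithm}

Each $g_v^t$ is computed by two graph searches: one from $v$, and one from $Q\setminus\{v\}$ with $v$ deleted. Projecting onto $P$ is a separable quadratic minimization over a polymatroid, which is solvable in polynomial time \citep{Groenevelt}. Thus the algorithm uses a number of arithmetic operations and independence queries that is polynomial in $n$ and $1/\varepsilon$.

\begin{theorem}\label{thm:alg}
For every $\varepsilon\in(0,1)$, \textsc{SampleAscent} is a $(2+\varepsilon)$-approximation to the best adaptive policy.
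\end{theorem}

\begin{proof}
Let $\pi$ be an optimal policy, let $S$ be its seed set, and let $x_v=\p{v\in S}$. Since $S$ is always independent, $x\in P$. We first show that the scores account for everything $\pi$ gains beyond the sample.

\begin{lemma}\label{lem:compare}
For every $y\in[0,1]^V$, we have $\sigma(\pi)\le F(y)+\langle x,W(y)\rangle$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Run $\pi$ on a live-edge graph $L$. Independently, draw $Q\sim Q_y$ and a second live-edge graph $L'$. We write $R'(u)$ and $R'_{-v}(u)$ for the reachability sets of $L'$.

Let $H$ be the graph that uses $L(v)$ for $v\in S$ and $L'(v)$ for $v\notin S$. Conditioned on the run of $\pi$, the sets $L(v)$ with $v\notin S$ are still independent and have their original distributions. So $(S,H)$ is distributed as $(S,L)$, and $\sigma(\pi)$ is the expected number of nodes reachable from $S$ in $H$.

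Fix $u$, and for each $v$ define the event
\[
B_v=\left\{v=u\ \text{ or }\ L(v)\cap R'_{-v}(u)\ne\emptyset\right\}\cap\left\{Q\cap R'_{-v}(u)=\emptyset\right\}.
\]
Suppose that $S$ reaches $u$ in $H$ and that $Q\cap R'(u)=\emptyset$. Take a shortest path from $S$ to $u$ in $H$, and let $v$ be its first node. No other node of the path is in $S$. Hence either $v=u$, or the second node lies in $L(v)$ and the rest of the path is a path of $L'$ avoiding $v$. As $R'_{-v}(u)\subseteq R'(u)$, the event $B_v$ holds. Therefore
\begin{equation}\label{eq:union}
\p{S\text{ reaches }u\text{ in }H}\le\p{Q\cap R'(u)\neq\emptyset}+\sum_{v\in V}\p{v\in S,\ B_v}.
\end{equation}

The policy does not see $L(v)$ before it selects $v$. So the event $\{v\in S\}$ is determined by its coins and by the sets $L(v')$ with $v'\ne v$. The event $B_v$ is determined by $L(v)$, $L'$ and $Q$. The two events are thus independent. Moreover, $R'_{-v}(u)$ does not depend on $L'(v)$, so replacing $L(v)$ by $L'(v)$ does not change the probability of $B_v$. By \eqref{eq:reach},
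\[
\p{v\in S,\ B_v}=x_v\cdot\p{v\in R'(u),\ Q\cap R'_{-v}(u)=\emptyset}.
\]
Substituting this in \eqref{eq:union} and summing over $u$ proves the lemma.
\end{proof}

Next we charge the scores to the sample. This is where the coin tosses are deferred.

\begin{lemma}\label{lem:charge}
For every $y\in[0,1]^V$, we have $\langle y,W(y)\rangle\le F(y)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
Fix the live-edge graph and a node $u$. List $R(u)$ as $v_1=u,v_2,\dots,v_m$ in order of non-decreasing distance to $u$, and toss the coins that define $Q_y$ in this order. Let $\mathcal E_i$ be the event that $v_1,\dots,v_{i-1}$ are all rejected.

For $j<i$, all nodes after $v_j$ on a shortest path from $v_j$ to $u$ are strictly closer to $u$ than $v_i$ is. So this path avoids $v_i$, and $v_j\in R_{-v_i}(u)$. It follows that $Q_y\cap R_{-v_i}(u)=\emptyset$ implies $\mathcal E_i$. Given $\mathcal E_i$, the node $v_i$ is accepted with probability $y_{v_i}$, and it is then the first accepted node. Hence
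\[
\sum_{i=1}^m y_{v_i}\,\p{Q_y\cap R_{-v_i}(u)=\emptyset}\le\sum_{i=1}^m y_{v_i}\,\p{\mathcal E_i}=\p{Q_y\cap R(u)\ne\emptyset}.
\]
Now average over the live-edge graph and sum over $u$.
\end{proof}

It remains to see that, on average, $x$ collects hardly more score than the iterates do. This is the regret bound of \citep{Zinkevich}, which holds for arbitrary vectors $g^t$.

\begin{lemma}\label{lem:regret}
$\displaystyle\frac1T\sum_{t=1}^T\E{\langle x-y^t,W(y^t)\rangle}\le\frac\varepsilon4$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Projecting onto $P$ does not increase the distance to $x\in P$, so
\[
\|y^{t+1}-x\|^2\le\|y^t-x\|^2-2\eta\,\langle x-y^t,g^t\rangle+\eta^2\|g^t\|^2 .
\]
We have $\|y^1-x\|^2\le n$ and $\|g^t\|^2\le n^3$. Summing over $t$ gives
\[
\sum_{t=1}^T\langle x-y^t,g^t\rangle\le\frac{n}{2\eta}+\frac{\eta Tn^3}{2}=n^2\sqrt T\le\frac{\varepsilon T}{4}.
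\]
The lemma follows because $\E{g^t\,|\,y^t}=W(y^t)$.
\end{proof}

By Lemmata~\ref{lem:compare} and \ref{lem:charge}, for every $t$,
\[
\optA\le 2F(y^t)+\langle x-y^t,W(y^t)\rangle .
\]
We average over $t$ and apply Lemma~\ref{lem:regret} together with $\optA\ge1$. This yields $(1-\varepsilon/4)\,\optA\le2\,\E{F(y^\tau)}$. Since $2/(1-\varepsilon/4)\le2+\varepsilon$, Lemma~\ref{lem:round} completes the proof.
\end{proof}

For a bound on the gap no search is needed, because we may sample with the probabilities of the policy itself.

\begin{theorem}\label{thm:icgap}
If a policy $\pi$ seeds each node $v$ with probability $x_v$, then $\sigma(\pi)\le2F(x)$. Consequently, the adaptivity gap of the independent cascade model under matroid constraints is at most $2$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:compare} applies to any policy. Taking $y=x$ in Lemmata~\ref{lem:compare} and \ref{lem:charge} gives the first claim. If $\pi$ respects a matroid constraint, then $x\in P$, and $F(x)\le\optN$ by Lemma~\ref{lem:round}.
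\end{proof}

\begin{remark}
We only used that the sets $L(v)$ of different nodes are independent. Both theorems remain true when the edges leaving a common node are arbitrarily correlated, provided that the algorithm can sample the sets $L(v)$.
\end{remark}

\section{General Submodular Diffusion}\label{sec:general}

We now turn to an arbitrary submodular threshold model and an arbitrary family $\mathcal I$. The outcomes of different seeds are no longer independent, so Lemma~\ref{lem:compare} is not available. Indeed, Section~\ref{sec:lower} shows that the factor $2$ fails here.

Instead of sampling nodes independently, we run the policy on simulated thresholds and commit to the set it selects. The expected spread of this non-adaptive strategy is $\E{\sigma(S)}$, where $S$ is the final seed set of the policy. The charging is again done one step at a time, now in the order of the policy.

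\begin{theorem}\label{thm:general}
In every submodular threshold model, every policy $\pi$ with final seed set $S$ satisfies $\sigma(\pi)\le4\,\E{\sigma(S)}$. Consequently, the adaptivity gap is at most $4$ for every family $\mathcal I$.
\end{theorem}

\begin{proof}
By conditioning on its coins, we may assume that $\pi$ is deterministic. We pad each run to $n$ steps by adding steps in which nothing is seeded. Let $S_j$ be the seed set after $j$ steps and let $C_j=\{z:\theta_z\le f_z(S_j)\}$. Thus $S_0=C_0=\emptyset$. Write $S=S_n$ and $C=C_n$.

The sets $C_1,\dots,C_j$ determine $S_1,\dots,S_{j+1}$, and each possible history restricts every threshold to an interval. This gives the following fact.
\begin{equation}\label{eq:posterior}
\parbox{0.85\textwidth}{Given $C_1,\dots,C_j$, the thresholds of the nodes $z\notin C_j$ are independent, and each $\theta_z$ is uniform on $(f_z(S_j),1]$.}
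\end{equation}
In all expressions below, $\sigma$ is the fixed set function of the model. When its argument is random, it is evaluated with thresholds that are independent of that argument.

Our first step discards the information that the policy has about uncovered nodes.

\begin{lemma}\label{lem:dominate}
$\sigma(\pi)\le\E{\sigma(S\cup C)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dominate}]
Condition on $C_1,\dots,C_n$. We have $\Gamma_\theta(S)=\Gamma_\theta(S\cup C)$. For fixed $S$ and $C$, the latter set does not depend on the thresholds of $C$, and it can only grow when other thresholds decrease. By \eqref{eq:posterior}, those thresholds are independent and each stochastically dominates a uniform variable on $(0,1]$. So the conditional expectation of $|\Gamma_\theta(S)|$ is at most $\sigma(S\cup C)$.
\end{proof}

The set $C$ is correlated with $S$, and we next replace it by a copy that the policy never sees. Define
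\[
\rho_{z,j}=\frac{f_z(S_j)-f_z(S_{j-1})}{1-f_z(S_{j-1})},
\]
with $\rho_{z,j}=0$ if the denominator vanishes. Let $N_j=C_j\setminus C_{j-1}$. By \eqref{eq:posterior}, given $C_1,\dots,C_{j-1}$, each $z\notin C_{j-1}$ belongs to $N_j$ independently with probability $\rho_{z,j}$.

At step $j$ we also toss a fresh coin of bias $\rho_{z,j}$ for every $z\in V$, and we let $N'_j$ be the set of successes. Put $C'_j=N'_1\cup\dots\cup N'_j$ and $C'=C'_n$. The product $\prod_j(1-\rho_{z,j})$ telescopes to $1-f_z(S)$. Hence, given the entire run of $\pi$, the set $C'$ contains each $z$ independently with probability $f_z(S)$.

\begin{lemma}\label{lem:decouple}
$\E{\sigma(S\cup C)}\le2\,\E{\sigma(S\cup C')}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
Let $U_j=S_j\cup C_j\cup C'_j$ and $D_j=(S_j\setminus S_{j-1})\cup N'_j$. Then $U_j=U_{j-1}\cup D_j\cup N_j$, and Theorem~\ref{thm:MR} gives
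\begin{equation}\label{eq:step}
\sigma(U_j)-\sigma(U_{j-1})\le\sigma(D_j\,|\,U_{j-1})+\sigma(N_j\,|\,U_{j-1}).
\end{equation}
Condition on $C_1,\dots,C_{j-1}$ and $N'_1,\dots,N'_{j-1}$. This fixes $U_{j-1}$, $S_j$ and all $\rho_{z,j}$. Under this conditioning $N_j$ is distributed as $N'_j\setminus C_{j-1}$. Since $C_{j-1}\subseteq U_{j-1}$ and $N'_j\subseteq D_j$,
\[
\E{\sigma(N_j\,|\,U_{j-1})}=\E{\sigma(N'_j\,|\,U_{j-1})}\le\E{\sigma(D_j\,|\,U_{j-1})}.
\]
By submodularity and monotonicity,
\[
\sigma(D_j\,|\,U_{j-1})\le\sigma(D_j\,|\,S_{j-1}\cup C'_{j-1})=\sigma(S_j\cup C'_j)-\sigma(S_{j-1}\cup C'_{j-1}).
\]
Taking expectations in \eqref{eq:step} and summing over $j$, we obtain $\E{\sigma(U_n)}\le2\,\E{\sigma(S\cup C')}$. The lemma follows since $S\cup C\subseteq U_n$.
\end{proof}

Adding $C'$ gives the seeds a second chance to cover their neighbors. The last lemma shows that this at most doubles the spread.

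\begin{lemma}\label{lem:second}
Fix $S\subseteq V$, and let $C'$ contain each $z$ independently with probability $p_z=f_z(S)$. Then $\E{\sigma(S\cup C')}\le2\sigma(S)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Define a threshold model on $V\setminus S$ by
\[
\tilde f_z(A)=\frac{f_z(S\cup A)-p_z}{1-p_z},
\]
with $\tilde f_z\equiv0$ if $p_z=1$. These functions are monotone and submodular, take values in $[0,1]$, and vanish on $\emptyset$. By Theorem~\ref{thm:MR}, the spread $\tilde\sigma$ of this model is submodular. As it is also non-negative, it is subadditive.

In the original model, condition on the set $D=\{z\notin S:\theta_z\le p_z\}$. For $z\notin S\cup D$, the variables $\tilde\theta_z=(\theta_z-p_z)/(1-p_z)$ are independent and uniform on $(0,1]$. Moreover, $\theta_z\le f_z(S\cup A)$ if and only if $\tilde\theta_z\le\tilde f_z(A)$. So for any $B\subseteq V\setminus S$, the cascade from $S\cup B$ consists of $S$ together with the cascade from $B\cup D$ in the new model. That is,
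\begin{equation}\label{eq:residual}
\sigma(S\cup B)=|S|+\E{\tilde\sigma(B\cup D)}.
\end{equation}
The set $D'=C'\setminus S$ is an independent copy of $D$. We apply \eqref{eq:residual} first with $B=D'$ and then with $B=\emptyset$:
\[
\E{\sigma(S\cup C')}=|S|+\E{\tilde\sigma(D'\cup D)}\le|S|+2\,\E{\tilde\sigma(D)}\le2\sigma(S).\qedhere
\]
\end{proof}

We combine Lemmata~\ref{lem:dominate}, \ref{lem:decouple} and \ref{lem:second}, applying the last one conditionally on the run of $\pi$:
\[
\sigma(\pi)\le\E{\sigma(S\cup C)}\le2\,\E{\sigma(S\cup C')}\le4\,\E{\sigma(S)}.
\]
If $S$ always lies in $\mathcal I$, then $\E{\sigma(S)}\le\optN$.
\end{proof}

Theorem~\ref{thm:general} turns every algorithm for the non-adaptive problem into one for the adaptive problem, at the cost of a factor $4$. Given oracles for the functions $f_z$, the spread can be estimated by simulation. The known algorithms for cardinality \citep{KKT}, knapsack \citep{Sviridenko} and matroid constraints \citep{CCPV} are then $\big(\frac{4e}{e-1}+\varepsilon\big)$-approximations to the best adaptive policy, in every submodular threshold model.

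\section{Lower Bounds}\label{sec:lower}

Both of our constructions have $N$ \emph{targets}, a private \emph{hub} $h_u$ for each target $u$, and one \emph{source} $s$ that covers each hub independently. A policy seeds $s$, sees which hubs are covered, and spends the rest of its budget on the other targets. A fixed seed set must also pay for targets whose hub turns out to be active.

It suffices to count active targets. To see this, attach $K$ new nodes to each target, each of which is activated whenever that target is. Under the matroid constraint below, these nodes are not allowed as seeds. For a fixed instance, the number of active nodes is then $K$ times the number of active targets, plus a quantity bounded independently of $K$. We let $K\to\infty$.

\begin{theorem}\label{thm:lowergeneral}
The adaptivity gap of submodular threshold models under a cardinality constraint is at least $45/22$.
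\end{theorem}

\begin{proof}
Let $M$ be a multiple of $10$ and let $\ell=M^2$. Divide $[0,\frac12]$ into $2M/5$ \emph{left slots} of length $5/(4M)$, and divide $[\frac12,1]$ into $M/2$ \emph{right slots} of length $1/M$.

For each slot $I$ and each set $U$ of at most $\ell$ targets, there is a \emph{probe} node that owns $I$ at every $u\in U$. The hub $h_u$ owns $[0,\frac12]$ at $u$. Let $f_u(A)$ be the length of the union of the intervals owned at $u$ by members of $A$. This is a coverage function, so it is monotone and submodular. Let $f_{h_u}(A)=\frac15$ if $s\in A$, and $f_{h_u}(A)=0$ otherwise. The functions of the source and of the probes are zero. The budget is
\[
k=\left\lceil(0.34M+1)N/\ell\right\rceil+M+1 .
\]

Consider the policy that seeds $s$, sets aside the targets whose hub is covered, and then scans the slots from left to right. For each slot it splits the remaining uncovered targets into as few groups of size at most $\ell$ as possible, and it seeds the corresponding probes.

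A target that is not set aside takes part in slot $I$ with probability $1-\min I$. The expected number of slots in which it takes part is therefore
\[
\frac{4M}{5}\int_0^{1/2}(1-t)\,dt+M\int_{1/2}^1(1-t)\,dt+\frac12=\frac{17M}{40}+\frac12 .
\]
So each target contributes $\frac45\big(\frac{17M}{40}+\frac12\big)=0.34M+0.4$ participations in expectation, independently of the others. There are fewer than $M$ slots. By the law of large numbers, the budget suffices with probability $1-o(1)$ as $N\to\infty$; we let the policy stop if it does not. When the budget suffices, every target that is not set aside gets covered. A target that is set aside is activated by its hub with probability $\frac12$. Hence the policy activates $(0.9-o(1))N$ targets in expectation.

Now fix any set of $k$ seeds. At most $k$ targets are seeded or have their hub seeded. Consider any other target, and suppose that the seeds own $a$ left slots and $b$ right slots at it. This target is activated with probability at most
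\[
\frac45\left(\frac{5a}{4M}+\frac bM\right)+\frac15\left(\frac12+\frac bM\right)=\frac1{10}+\frac{a+b}{M}.
\]
The sum of $a+b$ over all targets is at most $k\ell$. So the expected number of active targets is at most
\[
k+\frac N{10}+\frac{k\ell}{M}=\big(0.44+O(1/M)+o(1)\big)N .
\]
Letting $N\to\infty$ and then $M\to\infty$ gives the ratio $0.9/0.44=45/22$.
\end{proof}

\begin{theorem}\label{thm:loweric}
The adaptivity gap of the independent cascade model under a partition matroid constraint is at least $1.587$.
\end{theorem}

\begin{proof}
Let $M$ be an integer and define $q$ by $(1-q)^M=\frac15$. Each target $u$ has $M$ private \emph{relays} and $M^2$ private \emph{backups}, each with an edge of probability $q$ to $u$. The hub $h_u$ has an edge of probability $1$ to every relay of $u$. The source has an edge of probability $\frac1{10}$ to every hub. A set is feasible if it contains at most
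\[
k_1=\lceil(0.72/q+1)N\rceil\ \text{ relays}\qquad\text{and}\qquad k_2=\lceil(0.18/q+1)N\rceil\ \text{ backups},
\]
and no other node except possibly $s$.

The policy seeds $s$ and then handles each target whose hub is not covered. It seeds the relays of that target, and after them its backups, until it sees a live edge or runs out of such nodes. In expectation, a target uses $0.9\cdot0.8/q$ relays and at most $0.9\cdot0.2/q$ backups. So both budgets suffice with probability $1-o(1)$ as $N\to\infty$, and again the policy stops if they do not. A target whose hub is covered is activated with probability $0.8$. Any other target fails only if all its $M+M^2$ incoming edges do. As $N\to\infty$ and then $M\to\infty$, the expected fraction of active targets tends to $0.1\cdot0.8+0.9=0.98$.

Now fix a feasible set, which we may assume contains $s$. If it includes $i$ relays and $j$ backups of a target, that target stays inactive with probability
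\[
\varphi(i,j)=0.02\,(1-q)^{j}+0.9\,(1-q)^{i+j}.
\]
The function $\varphi$ is convex and decreasing in each variable. By Jensen's inequality, the expected fraction of inactive targets is at least $\varphi(k_1/N,k_2/N)$. In the same limit, $q\to0$ and this tends to
\[
0.02\,e^{-0.18}+0.9\,e^{-0.9}>0.3826 .
\]
The gap is therefore at least $0.98/0.6174>1.587$.
\end{proof}

\section{Conclusions}

Myopic feedback is worth at most a constant factor in every submodular threshold model. This is in contrast with full-adoption feedback, whose value in the same class of models is unbounded. For independent cascades the factor is at most $2$, and a seed set that achieves it up to $\varepsilon$ can be computed without observing anything.

The exact constants remain open. The most natural case is that of independent cascades under a cardinality constraint, where the gap may still be $\frac{e}{e-1}$. Theorem~\ref{thm:loweric} shows that a proof of this cannot work for all matroids, and in particular cannot proceed by comparing a policy with independent sampling from its own marginals. We also do not know whether an efficient adaptive algorithm can beat the factor $2$ that \textsc{SampleAscent} attains with no feedback.

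\end{document}
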